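\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{definition}[propo]{Definition}
\newtheorem{thm}[propo]{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\cBall}{\overline{\mathsf{B}}}
\newcommand{\Tree}{\mathsf{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\TV}[1]{\left\Vert #1\right\Vert_{\mathrm{TV}}}

\title{Reconstruction on random graphs:\\
a short proof of the reduction to trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a Markov random field on a sparse random graph, and try to guess
its value at one vertex from its values far away. Gerschenfeld and
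Montanari proved that this is possible exactly when it is possible on
the limiting Galton--Watson tree, provided two independent samples of
the field have nearly uniform joint type. We give a short,
self-contained proof of their theorem, based on two exact identities.
The first says that erasing the edges of a ball gives back the original
random graph, conditioned on a few vertices being isolated. The second
computes the distance of a random marginal from uniformity in terms of
the fraction of vertices at which two samples agree. Hard constraints
are allowed.
\end{abstract}

\section{Introduction and outline}

Pick a proper coloring of a large graph uniformly at random, and erase
the colors of all vertices within some distance of a root $r$. The
\emph{reconstruction problem} asks whether the remaining colors say
anything about the color of $r$.

The question makes sense for any \emph{graphical model}. Fix a finite
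alphabet $\cX$ of size $q$, and a finite multigraph $G=(V,E)$ in which
each edge $e$ carries a symmetric weight
$\psi_e:\cX\times\cX\to[0,\infty)$. The model is the law
\begin{equation}\label{eq:model}
\mu^G(x)=\frac{1}{Z(G)}\prod_{e=(ij)\in E}\psi_e(x_i,x_j),
\qquad x\in\cX^V,
\end{equation}
of a random configuration $X$. If the normalization $Z(G)$ vanishes, we
take $\mu^G$ to be uniform, so that the notation is always defined.
Subscripts denote marginals. In particular, for a tuple
$i=(i_1,\dots,i_k)$, repetitions allowed, $\mu^G_i$ is the law of
$(X_{i_1},\dots,X_{i_k})$. Let $\cBall(r,t)$ be the set of vertices at
distance at least $t$ from the root, and put
\[
\Delta_t(G)=\TV{\mu^G_{r,\cBall(r,t)}-\mu^G_r\otimes\mu^G_{\cBall(r,t)}}.
\]

\begin{definition}
Reconstruction is \emph{solvable} for a sequence $\{G_N\}$ of random
rooted graphical models if there is $\ve>0$ such that
$\limsup_{N\to\infty}\prob\{\Delta_t(G_N)\ge\ve\}>0$ for every $t\ge0$.
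\end{definition}

A ball in a sparse random graph is typically a tree, so one hopes to
settle the question on that tree. The obstacle is that the rest of the
graph can correlate the leaves. This does happen for the Ising
ferromagnet on random regular graphs \cite[Theorem 1.6]{GM}. The main
theorem of \cite{GM} gives a condition on two independent samples that
removes the obstacle. Our purpose is to prove that theorem more simply.

Section~\ref{sec:graph} contains the one fact about random graphs that
we need, and Section~\ref{sec:proof} completes the proof.
Section~\ref{sec:hard} is a supplement for models in which $Z$ vanishes
with non-negligible probability.

\subsection{Applications and related work}

\noindent{\bf Markov chains.} Solvability of reconstruction obstructs
fast relaxation of Glauber dynamics \cite{BKMP}. A reduction to trees
lets one detect this obstruction by a recursive calculation.

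\smallskip
\noindent{\bf Spin glasses and constraint satisfaction.} The theorem was
applied in \cite{GM} to the Ising spin glass, whose tree threshold is
known from \cite{EKPS}, and to the antiferromagnetic Potts model. Its
hypothesis was verified for proper colorings in \cite{MRT}, in support
of the predicted link between reconstruction and clustering \cite{MM}.

\smallskip
\noindent{\bf Inference and sampling.} Huang, Li and Montanari
\cite{HLM} use a variant of the theorem to study when masked diffusions
with a bounded window sample from \eqref{eq:model}.

\subsection{Previous results}

The proof in \cite{GM}, which is also presented in the survey \cite{DM},
deletes the interior of a ball and shows that the residual graph induces
a nearly uniform law on the boundary. It uses three facts about the
graph: local convergence, an exponential tail bound on the size of the
ball, and the conditional law of the residual graph
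\cite[Propositions 2.1--2.3]{GM}. Uniformity comes from mixed moments of
centered overlaps, followed by an expansion over subsets
\cite[Proposition 3.2]{GM}. The residual graph has fewer than $N$
vertices but edge rate $2\gamma/N$, so it is not a member of the
sequence $\{G_N\}$. The hypothesis must therefore be transferred to it,
a step left implicit in \cite{GM}. The recent treatment in
\cite[Section 2.3]{HLM} follows the same outline.

Other reductions to trees start from different information and use more
machinery. They rely on planted models \cite{CEJ,CEJKK} or, for random
$k$-SAT, on pinning and a contraction estimate \cite{WYYZ}. For positive
weights, pairwise decorrelation is known to imply the belief propagation
equations \cite{CP}, by way of the regularity lemma of \cite{BC}.

We keep from \cite{GM} the plan of factoring the measure into the ball
and the rest, and the closing appeal to the Markov property. We replace
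the two probabilistic parts of the argument.

\begin{itemize}
\item We delete edges but no vertices, and use one identity
(Proposition~\ref{prop:cut}) in place of the three graph facts. It
contains local convergence as its simplest case. It also bounds any
statistic of the residual graph by the same statistic of $G_N$
\emph{itself}, at independent uniform vertices. Thus no second ensemble,
transfer of the hypothesis, or branching process estimate is needed.
\item At independent uniform vertices, the distance from uniformity is
given exactly by a moment of one scalar (Lemma~\ref{lem:collision}).
This removes the mixed moments and the expansion over subsets.
\end{itemize}

Both tools have classical sources. The first is an instance of the Mecke
formula \cite[Chapter 4]{LP}, and adding a few edges to a Poisson graph
is a common device in cavity arguments such as \cite{CP}. The second is
the collision formula used in uniformity testing \cite{GR}, and is a
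relative of the overlap computation in \cite{GM}. Our contribution is to
observe that together they suffice. No result cited above is used in the
proofs.

\subsection{Basic definitions}

A \emph{Poisson ensemble} is given by a density $\gamma\ge0$, a finite
family of symmetric weights $\{\psi_a:a\in\cC\}$, and a probability
distribution $p$ on $\cC$. The graph $G_N$ has vertex set $[N]$, and an
edge with label $a$ has weight $\psi_a$. For each pair of distinct
vertices and each $a$, the number of edges with label $a$ joining the
pair is Poisson with mean $2\gamma p(a)/N$. For loops the mean is
$\gamma p(a)/N$. All these numbers are independent. By Poisson thinning,
this is the ensemble of \cite{GM}. The root $r$ is uniform in $[N]$ and
independent of $G_N$.

The associated tree is the Galton--Watson tree with Poisson$(2\gamma)$
offspring and independent edge labels of law $p$. We write $\Tree_\ell$
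for its truncation at depth $\ell$, equipped with the
measure~\eqref{eq:model}.

\begin{definition}
Reconstruction is \emph{tree-solvable} if there is $\ve>0$ such that
$\limsup_{\ell\to\infty}\prob\{\Delta_t(\Tree_\ell)>\ve\}>0$ for every
$t\ge0$.
\end{definition}

\subsection{Main results}

Given $G_N$, draw two independent \emph{replicas} $X^{(1)},X^{(2)}$ from
$\mu^{G_N}$. Their \emph{type} $\nu(x,y)$ is the fraction of vertices
$j$ with $X^{(1)}_j=x$ and $X^{(2)}_j=y$. Set
\[
\Delta\nu(x,y)=\nu(x,y)-q^{-2},\qquad R=\sum_{x\in\cX}\nu(x,x).
\]
Thus $R$ is the fraction of vertices at which the replicas agree.
Expectations are over both the graph and the replicas.

\begin{thm}[{Gerschenfeld and Montanari \cite[Theorem 1.4]{GM}}]
\label{thm:main}
Let $\{G_N\}$ be a Poisson ensemble with $\prob\{Z(G_N)>0\}\to1$.
Suppose that, for each $x\in\cX$,
\begin{equation}\label{eq:hyp}
\lim_{N\to\infty}\E\Big[\Big(\Delta\nu(x,x)
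-\frac2q\sum_{x'\in\cX}\Delta\nu(x,x')\Big)^2\Big]=0.
\end{equation}
Then reconstruction is solvable for $\{G_N\}$ if and only if it is
tree-solvable.
\end{thm}

\noindent\emph{Remark 1.} The proof uses \eqref{eq:hyp} only through its
consequence $R\to1/q$. It shows that $\Delta_t(G_N)$ converges in
distribution to $\Delta_t(\Tree_\ell)$ for all fixed $\ell\ge t$.

\smallskip
\noindent\emph{Remark 2.} The condition on $Z$ says only that the model
is defined, which \cite{GM} assumes tacitly. It is automatic for
positive weights. For proper colorings it fails, because a single loop
makes $Z$ vanish. The next statement covers such models too.

\begin{thm}\label{thm:hard}
Suppose only that $\liminf_N\prob\{Z(G_N)>0\}>0$. Then
Theorem~\ref{thm:main} holds for $G_N$ conditioned on $Z(G_N)>0$, with
the conditioning applied in both the hypothesis and the conclusion.
\end{thm}

\section{Random graph preliminaries}\label{sec:graph}

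Fix $\ell\ge0$. The \emph{ball} $\Ball$ consists of the vertices of
$G_N$ at distance at most $\ell$ from $r$, and of the edges that have an
endpoint at distance less than $\ell$. We write $G_N-\Ball$ for the
graph obtained by deleting these edges and keeping all $N$ vertices.

A \emph{shape} is a finite rooted tree $T$ of depth at most $\ell$, with
ordered siblings and with a label $a_e\in\cC$ on each edge. Number its
vertices $1,\dots,k$ in depth-first order, so that $1$ is the root. Let
$d_v$ be the number of children of $v$. Call $v$ \emph{inner} if its
depth is less than $\ell$, and let $m$ be the number of inner vertices.
By the definition of the Galton--Watson tree,
\begin{equation}\label{eq:gw}
\prob\{\Tree_\ell=T\}=w(T)\,\frac{e^{-2\gamma m}}{\prod_v d_v!},
\qquad\text{where}\quad w(T)=\prod_{e\in T}2\gamma\,p(a_e).
\end{equation}
If $\Ball$ is a tree, ordering siblings by their index in $[N]$ makes it
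a shape. When that shape is $T$ we write $\Ball\simeq T$, and we let
$J\in[N]^k$ list the vertices of $\Ball$ in the numbering of $T$.

Let $H$ be a labeled multigraph on $[N]$, and let $i\in[N]^k$. Call
$(H,i)$ \emph{vacant} if the entries of $i$ are distinct, they increase
along each family of siblings of $T$, and no edge of $H$ meets $i_v$ for
any inner $v$.

\begin{propo}\label{prop:cut}
Let $T$ be a shape with $k$ vertices, let $I$ be uniform on $[N]^k$ and
independent of $G_N$, and let $\cV$ be the event that $(G_N,I)$ is
vacant. For every function $f\ge0$,
\begin{equation}\label{eq:cut}
\E\big[f(G_N-\Ball,J);\ \Ball\simeq T\big]
=w(T)\,\E\big[f(G_N,I);\ \cV\big].
\end{equation}
In particular, $\prob\{\Ball\simeq T\}\to\prob\{\Tree_\ell=T\}$ as
$N\to\infty$.
\end{propo}

\begin{proof}
Let $T_i$ be the copy of $T$ on the vertices $i_1,\dots,i_k$. The event
$\{\Ball\simeq T,\ G_N-\Ball=H,\ J=i\}$ is empty unless $(H,i)$ is
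vacant, and in that case it equals $\{r=i_1,\ G_N=H+T_i\}$. Each of the
$k-1$ edges of $T_i$ has an inner endpoint, so it is absent from $H$.
A Poisson$(\lambda)$ variable is $\lambda$ times as likely to equal $1$
as to equal $0$. Hence
\[
\prob\{r=i_1,\ G_N=H+T_i\}
=\frac1N\cdot\frac{w(T)}{N^{k-1}}\,\prob\{G_N=H\}
=w(T)\,\prob\{G_N=H,\ I=i\}.
\]
Multiplying by $f(H,i)$ and summing over vacant pairs gives
\eqref{eq:cut}.

Now take $f=1$. The entries of $I$ are distinct and correctly ordered
with probability tending to $1/\prod_v d_v!$. The number of edges
meeting $m$ given vertices is Poisson with mean
$2\gamma m-\gamma m^2/N$. Therefore
$\prob\{\cV\}\to e^{-2\gamma m}/\prod_v d_v!$, and the last claim
follows from \eqref{eq:gw}.
\end{proof}

There are countably many shapes and their limiting probabilities sum to
one. So $\Ball$ is a tree with high probability, and its shape converges
to $\Tree_\ell$ in total variation.

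\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $i\in[N]^k$, measure the distance of a marginal from uniformity by
\[
\chi(H,i)=\sum_{x\in\cX^k}\big(q^k\mu^H_i(x)-1\big)^2 .
\]

\begin{lemma}\label{lem:collision}
If $I$ is uniform on $[N]^k$ and independent of $G_N$, then
$\E\,\chi(G_N,I)=q^{2k}\big(\E R^k-q^{-k}\big)$.
\end{lemma}

\begin{proof}
Expanding the square gives
$\chi(H,i)=q^{2k}\big(\sum_x\mu^H_i(x)^2-q^{-k}\big)$. Draw the replicas
independently of $I$, and compute in two ways the probability that they
agree at all of $I_1,\dots,I_k$. Given $(G_N,I)$, it is
$\sum_x\mu^{G_N}_I(x)^2$. Given the replicas, it is $R^k$.
\end{proof}

The two identities combine into a bound that holds for every $N$, with
no hypothesis on the ensemble. Let
\[
\delta_N=\TV{\mu^{G_N}_{\Ball}-\mu^{\Ball}}
\]
be the distance between the true marginal on the ball and the model
defined by the ball alone.

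\begin{propo}\label{prop:local}
For every shape $T$ with $k$ vertices,
\begin{equation}\label{eq:local}
\E\big[\delta_N^2;\ \Ball\simeq T,\ Z(G_N)>0\big]
\le w(T)\,q^{2k}\big(\E R^k-q^{-k}\big).
\end{equation}
\end{propo}

\begin{proof}
On the event in question, $Z(\Ball)$ and $Z(G_N-\Ball)$ are positive.
Split the product \eqref{eq:model} into the edges of $\Ball$ and the
others, and sum over the variables outside $\Ball$. This gives
\[
\mu^{G_N}_{\Ball}=\frac{h\,\mu^{\Ball}}{z},\qquad\text{where}\quad
h=q^k\mu^{G_N-\Ball}_J,\quad z=\sum_x h(x)\mu^{\Ball}(x)>0 .
\]
Since $|h/z-1|\le h\,|1/z-1|+|h-1|$, we have
\[
2\delta_N\le|1-z|+\sum_x\mu^{\Ball}(x)\,|h(x)-1|\le2\max_x|h(x)-1| .
\]
Thus $\delta_N^2\le\chi(G_N-\Ball,J)$. Apply \eqref{eq:cut} with
$f=\chi$, drop the restriction to $\cV$, and use
Lemma~\ref{lem:collision}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The entries of $\Delta\nu$ sum to zero, so the expressions squared in
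\eqref{eq:hyp} add up, over $x\in\cX$, to $R-1/q$. Hence $R\to1/q$ in
probability. As $0\le R\le1$, the right side of \eqref{eq:local} tends
to zero for each shape $T$. Sum \eqref{eq:local} over a finite set $\cF$
of shapes and use $\delta_N\le1$ elsewhere. By
Proposition~\ref{prop:cut},
\[
\limsup_{N\to\infty}\E\,\delta_N^2\le\prob\{\Tree_\ell\notin\cF\}.
\]
The right side can be made arbitrarily small, so $\delta_N\to0$ in
probability.

Fix $t\le\ell$, and let $D$ be the set of vertices at distance exactly
$t$ from $r$. This set is the same in $G_N$ and in $\Ball$. In either
model, the conditional law of $X_r$ given $X_{\cBall(r,t)}$ depends only
on $X_D$, by the product form \eqref{eq:model}. Since $\Delta_t$ is the
mean total variation distance between this conditional law and $\mu_r$,
both models satisfy
\[
\Delta_t=\TV{\mu_{r,D}-\mu_r\otimes\mu_D}.
\]
Each of the marginals $\mu_{r,D}$, $\mu_r$, $\mu_D$ differs between the
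two models by at most $\delta_N$. Therefore
$|\Delta_t(G_N)-\Delta_t(\Ball)|\le3\delta_N$. The shape of $\Ball$
converges to $\Tree_\ell$, so $\Delta_t(G_N)$ converges in distribution
to $\Delta_t(\Tree_\ell)$. Consequently, for all $\ve>0$ and
$\ell\ge t$,
\[
\prob\{\Delta_t(\Tree_\ell)>\ve\}
\ \le\ \limsup_{N\to\infty}\prob\{\Delta_t(G_N)\ge\ve\}
\ \le\ \prob\{\Delta_t(\Tree_\ell)>\ve/2\}.
\]
The middle term does not depend on $\ell$. Letting $\ell\to\infty$, the
first inequality shows that tree-solvability implies solvability, and
the second gives the converse.
\end{proof}

\section{The case of hard constraints}\label{sec:hard}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Let $S=\{Z(G_N)>0\}$, with $\prob\{S\}\ge c>0$ for large $N$. On $S$ we
have $R\to1/q$ in probability by hypothesis. Off $S$ the same holds by
the law of large numbers, since $\mu^{G_N}$ is then uniform. So
\eqref{eq:local} gives $\E[\delta_N^2;\,\Ball\simeq T\mid S]\to0$ for
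each $T$. The proof of Theorem~\ref{thm:main} now applies under
$\prob\{\,\cdot\mid S\}$, provided the shape of $\Ball$ still converges
to $\Tree_\ell$.

To check this, let $\rho$ be the fraction of vertices of $G_N$ that meet
no edge. Any $j$ given vertices have this property with probability
$\exp(-2\gamma j+\gamma j^2/N)$. The cases $j=1,2$ show that
$\rho\to e^{-2\gamma}$ in $L^2$. Counting vacant tuples gives
$\prob\{\cV\mid G_N\}\le\rho^m/\prod_v d_v!$. Also, $S$ implies
$Z(G_N-\Ball)>0$. Taking $f(H,i)=\mathbf 1\{Z(H)>0\}$ in \eqref{eq:cut},
we obtain
\[
\prob\{\Ball\simeq T\mid S\}
\le\frac{w(T)}{\prod_v d_v!}\,\E[\rho^m\mid S]
=\prob\{\Tree_\ell=T\}+o(1).
\]
For a finite set $\cF$ of shapes, the conditional probability that
$\Ball$ has no shape in $\cF$ is at most
$c^{-1}\prob\{\Tree_\ell\notin\cF\}+o(1)$. Total variation distance is
the sum of the positive parts of the differences of probabilities.
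Hence the conditional law of the shape is within
$c^{-1}\prob\{\Tree_\ell\notin\cF\}+o(1)$ of the law of $\Tree_\ell$.
Letting $\cF$ exhaust the shapes completes the proof.
\end{proof}

\end{document}
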